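\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\card}{\mathop{\mathrm{Card}}\nolimits}
\newcommand{\CC}{\mathfrak{C}}

\title{Weighted systems of cosets and the covering problem for the Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coverings of balls by cosets of subgroups of infinite index are studied in the first Grigorchuk group. It is proved that the least number of such cosets covering the ball of radius $r$ grows linearly with $r$. This solves a problem of Gorokhovsky, Matte Bon and Tamuz. The same estimate is obtained for all infinite, finitely generated subgroups of the Grigorchuk group.
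\end{abstract}

\section{Introduction}

A right coset $Hg$ in a group is said to be of {\em infinite index} if the subgroup $H$ has infinite index. By a classical lemma of B.~H.~Neumann \cite{Neumann}, no group is a union of finitely many cosets of infinite index. One may ask how large the uncovered part is (see \cite{Sambale}) and, in a finitely generated group, how far from the identity one has to go in order to reach it.

The second question was raised by Gorokhovsky, Matte Bon and Tamuz in \cite{GMT}. Given an infinite group $\Gamma$ with a finite symmetric set of generators, they define its {\em coset covering function} $\CC_\Gamma(r)$ as the least number of cosets of infinite index whose union contains the ball of radius $r$. The cosets may belong to different subgroups, and this is the main source of difficulty. It is shown in \cite{GMT} that $\CC_\Gamma(r)$ is always at least of order $\sqrt r$, that it is exponential for groups with property (T), and that it is linear for groups admitting a cautious random walk, such as the polycyclic ones. Every group of the last class has a subgroup of finite index which maps onto $\mathbb Z$.

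Two general questions are left open in \cite{GMT}: whether the function can be sublinear, and whether cosets of several subgroups can be substantially more efficient than cosets of a single one. As a test case for both, the authors pose the problem of estimating the coset covering function of the Grigorchuk group \cite[Problem 1.3]{GMT}. For this group, the stabilizer of a ray of the binary tree gives a linear upper bound, while the random walk estimates of \cite{GMT} give a lower bound by a power of $r$ with exponent smaller than $1$.

In this paper we solve this problem. Our main result states that, for the first Grigorchuk group $G$ with its standard generators, there is a constant $\lambda$ such that
$$\frac r\lambda<\CC_G(r)\leq r+1,\qquad r\geq 1.$$
In particular, any $m$ cosets of infinite index are simultaneously avoided by an element of length at most $\lambda m$. We derive that every infinite, finitely generated subgroup of $G$ has a linear coset covering function. Since $G$ is a torsion group, none of these groups has a subgroup mapping onto $\mathbb Z$.

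The lower bounds of \cite{GMT} are obtained from a probability measure on the ball for which all cosets of infinite index are small. We show that in $G$ this method cannot give more than $O(r^{0.77})$. Our element is therefore built from the given cosets, one level of the tree at a time. Passing to the next level doubles lengths, so that one has to get rid of half of the cosets at each level. This is done by averaging over a transversal, which is the group case of the averaging over independent sets of words used in the theory of synchronizing automata ({\em cf.} \cite{CD}). For some subgroups the average gives no saving. We prove that such a subgroup acquires a symmetry at the next level, and that the symmetry allows one to recover the loss. In order to do this for all the cosets at once, we attach penalties to them and solve a weighted version of the problem.

Section \ref{sec2} collects the known facts on $G$ that we use. Subgroups of infinite index are examined in Section \ref{sec3}, and the weighted problem is treated in Section \ref{sec4}. The main theorem is proved in Section \ref{sec5}. Section \ref{sec6} contains its consequences and the limitation on measures mentioned above.

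\section{Preliminaries}\label{sec2}

For the background on the Grigorchuk group \cite{G80} we refer to \cite[Chapter VIII]{Harpe} and \cite{G00}. Groups act on the right and all cosets are right cosets.

Let $X=\{0,1\}$. The set $X^*$ of words over $X$ is viewed as a rooted binary tree. If $g_0,g_1$ are automorphisms of this tree, $(g_0,g_1)$ denotes the automorphism which maps $iw$ to $i\,w^{g_i}$, for $i\in X$, $w\in X^*$. Let $a$ be the automorphism which changes the first letter of every non-empty word, so that $a(g_0,g_1)a=(g_1,g_0)$. The {\em (first) Grigorchuk group} $G$ is generated by $a$ and by the automorphisms
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
The four generators are involutions and $\{1,b,c,d\}$ is a subgroup. Every element of $G$ has one of the forms $(g_0,g_1)$, $(g_0,g_1)a$, with $g_0,g_1\in G$. In the second case it is called {\em active}.

We denote by $|g|$ the word length of $g$ with respect to $\{a,b,c,d\}$ and by $B_r$ the set of elements of length at most $r$. It is convenient to use also the least number $\ell(g)$ of occurrences of $a$ in a word representing $g$. One has
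$$\ell(gg')\leq\ell(g)+\ell(g'),\qquad |g|\leq 2\ell(g)+1 .$$

Let $K$ be the normal closure in $G$ of the element
$$x=(ab)^2=(ca,ac).$$
No element of $K$ is active, whereas both coordinates of $x$ are active. The following facts are classical \cite{Harpe,G00}.

\begin{proposition}\label{known}
The group $G$ is an infinite $2$-group. Moreover:
\begin{enumerate}
\item $K$ has index $16$ in $G$, and $(g_0,g_1)\in K$ for all $g_0,g_1\in K$;
\item $G$ is the semidirect product of the normal closure of $b$ and the dihedral group $\langle a,d\rangle$ of order $8$;
\item every subgroup of finite index of $G$ contains, for some $n$, all the elements of $G$ which fix the words of length $n$.
\end{enumerate}
\end{proposition}

The next result is due to Pervova \cite{Pervova} for $G$ itself. It was extended by Grigorchuk and Wilson \cite{GW} to all groups abstractly commensurable with $G$.

\begin{proposition}\label{maximal}
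If $U$ is a subgroup of finite index of $G$, then every maximal subgroup of $U$ has finite index.
\end{proposition}

We set $K_0=K$ and $K_{n+1}=\{(g_0,g_1)\mid g_0,g_1\in K_n\}$. By Proposition \ref{known}, this is a decreasing sequence of normal subgroups of finite index of $G$, and every subgroup of finite index contains one of its terms. For $u\in X^*$ and $g\in K$, let $u*g$ be the automorphism which maps $uw$ to $u\,w^g$ and fixes the words not beginning with $u$. Then $K_n$ is the direct product of the groups $u*K$, with $u\in X^n$.

We shall need two elementary lemmas. The first one rests on Lysenok's substitution \cite{Lysenok}.

\begin{lemma}\label{lift}
For all $g_0,g_1\in K$, one has $\ell((g_0,g_1))\leq 2\ell(g_0)+2\ell(g_1)+2$.
\end{lemma}
\begin{proof}
Compose the retraction of $G$ onto $\langle a,d\rangle$ given by Proposition \ref{known} with the automorphism of $\langle a,d\rangle$ exchanging $a$ and $d$. One obtains a homomorphism $\theta$ with $\theta(a)=d$, $\theta(b)=1$, $\theta(c)=\theta(d)=a$. As $\theta(x)=1$, it is trivial on $K$. Now consider the substitution
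$$a\mapsto aca=(d,a),\quad b\mapsto d=(1,b),\quad c\mapsto b=(a,c),\quad d\mapsto c=(a,d).$$
It turns a word representing $g$ into a word representing $(\theta(g),g)$, and it doubles the number of occurrences of $a$. Hence $\ell((1,g))\leq2\ell(g)$ for $g\in K$. The claim follows from $(g_0,g_1)=a(1,g_0)a(1,g_1)$.
\end{proof}

\begin{lemma}\label{transitive}
Let $v\in X^{n+1}$. Any two words of equal length beginning with $v$ lie in the same orbit of $K_n$.
\end{lemma}
\begin{proof}
If the two words are distinct, their longest common prefix has the form $ui$, with $i\in X$ and $u$ of length at least $n$. The element $u*x$ belongs to $K_n$. It fixes $ui$ and, both coordinates of $x$ being active, it changes the following letter. Applying it to one of the two words makes the common prefix longer, and one concludes by iteration.
\end{proof}

In particular, all the orbits of $G$ on infinite words are infinite.

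\section{Subgroups of infinite index}\label{sec3}

In this section we describe how a subgroup of $K$ behaves when one goes down one level in the tree. We begin by fixing an integer $h$ which will be used throughout the paper.

\begin{lemma}\label{eight}
There is an integer $h\geq0$ such that, for every subgroup $P$ of $K$, either $K_h\subseteq P$ or $[K:PK_h]\geq 8$.
\end{lemma}
\begin{proof}
Being finitely generated, $K$ has finitely many subgroups of index at most $8$. Choose $h$ so that all of them contain $K_h$. Suppose that $K_h\not\subseteq P$. Then the index of $P$ is larger than $8$, possibly infinite.

If $P$ lies in a subgroup $U$ of $K$ of index smaller than $8$, then $P\neq U$. As $U$ is finitely generated, $P$ lies in a maximal subgroup of $U$. The latter has finite index in $U$ by Proposition \ref{maximal}, and this index is $2$ because $U$ is a $2$-group. Starting with $U=K$ and repeating the argument three times, we find a subgroup of index $8$ containing $P$. It contains $PK_h$ as well.
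\end{proof}

The next lemma uses the double commutator argument, which is standard for branch groups \cite{G00}. We say that a subgroup is {\em trivial below} a word $v$ if it fixes every word beginning with $v$.

\begin{lemma}\label{normal}
Let $N$ be a subgroup of infinite index of $K$ which is normalized by $K_h$. Then $N$ is trivial below some word of length $h+1$.
\end{lemma}
\begin{proof}
Suppose that every $v\in X^{h+1}$ is a prefix of a word moved by $N$. Extending these words, we may assume that they have a common length $n>h$. Since $K_h$ normalizes $N$, Lemma \ref{transitive} shows that every $u\in X^n$ is moved by some $g\in N$.

Let $y,z\in u*K\subseteq K_h$. The commutator $[g,y]=(g^{-1}y^{-1}g)y$ belongs to $N$. The factor $g^{-1}y^{-1}g$ only moves words beginning with $u^g\neq u$, so that it commutes with $y$ and $z$. Therefore $[y,z]=[[g,y],z]\in N$. Thus $N$ contains the commutator subgroup of each $u*K$, and hence that of $K_n$. Since $K_n$ is a finitely generated torsion group, its commutator subgroup has finite index. This is a contradiction.
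\end{proof}

With any subgroup $H$ of $K$ we associate the integer $e(H)=[K:HK_1]$ and the following two subgroups of $K$:
\begin{align*}
\pi(H)&=\{g_0\in K\mid (g_0,g_1)\in H\mbox{ for some }g_1\in K\},\\
\nu(H)&=\{g_1\in K\mid (1,g_1)\in H\}.
\end{align*}
Put $L=H\cap K_1$. One has $[HK_1:H]=[K_1:L]$, and $L$ has index $[K:\nu(H)]$ in the group $L\,(1\times K)=\pi(H)\times K$. Consequently
\begin{equation}\label{index}
[K:H]=e(H)\,[K:\pi(H)]\,[K:\nu(H)].
\end{equation}
In particular, if $H$ has infinite index, so has at least one of $\pi(H)$, $\nu(H)$.

\begin{definition}
A subgroup of $K$ is {\em symmetric} if it is normalized by an active element of $G$.
\end{definition}

\begin{proposition}\label{structure}
Let $H$ be a subgroup of infinite index of $K$.
\begin{enumerate}
\item If $e(H)=1$, then $\pi(H)$ and $\nu(H)$ are symmetric.
\item If $H$ is symmetric, then $\nu(H)$ has infinite index. Moreover, either $[K:\pi(H)K_h]\geq8$, or $\nu(H)$ is trivial below a word of length $h+1$.
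\end{enumerate}
\end{proposition}
\begin{proof}
Let $L=H\cap K_1$. If $e(H)=1$, then $H$ contains an element $(y_0,y_1)$ of $xK_1$. Both $y_0\in caK$ and $y_1\in acK$ are active. Since $(y_0,y_1)$ normalizes $L$, the element $y_0$ normalizes $\pi(H)$ and $y_1$ normalizes $\nu(H)$. This proves the first claim.

Now let $s=(s_0,s_1)a$ be an element of $G$ normalizing $H$, and hence $L$. One has
$$s^{-1}(g_0,g_1)s=(s_1^{-1}g_1s_1,\ s_0^{-1}g_0s_0).$$
Thus the projection of $L$ on the second coordinate is $P=s_0^{-1}\pi(H)s_0$. The group $\nu(H)$ is a normal subgroup of $P$. If it had finite index in $K$, the same would hold for $P$, for $\pi(H)$ and, by (\ref{index}), for $H$. So $\nu(H)$ has infinite index.

Finally, suppose that $[K:\pi(H)K_h]<8$. By Lemma \ref{eight}, $\pi(H)$ contains $K_h$. Since $K_h$ is normal in $G$, it is also contained in $P$, and therefore it normalizes $\nu(H)$. Lemma \ref{normal} gives the conclusion.
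\end{proof}

\section{Weighted systems of cosets}\label{sec4}

A {\em weighted system} is a finite family of pairs $(C_j,p_j)$, $j\in J$, where $C_j\subseteq K$ is a coset of a subgroup $H_j$ of $K$ and $p_j\geq0$ is a real number, called the {\em penalty} of $C_j$. The index of $H_j$ may be finite or infinite. The {\em cost} of an element $g\in K$ is
$$\ell(g)+\sum_{j:\ g\in C_j}p_j .$$
Our aim is to bound the least cost by a sum in which each term depends only on one pair $(H_j,p_j)$.

Fix a transversal $T$ of $K_1$ in $K$, and set
$$\kappa=2+\max_{t\in T}\ell(t),\qquad \alpha=2\kappa .$$
By Lemma \ref{lift}, for all $g_0,g_1\in K$ and $t\in T$,
\begin{equation}\label{length}
\ell((g_0,g_1)t)\leq 2\ell(g_0)+2\ell(g_1)+\kappa .
\end{equation}

\begin{lemma}\label{average}
Let $C_j\subseteq K$ be a coset of $H_j$ and let $w_j$ be a real number, for $j$ in a finite set $J$. There is $t\in T$ such that
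$$\sum_{j:\ C_j\cap K_1t\neq\emptyset}w_j\leq\sum_{j\in J}\frac{w_j}{e(H_j)} .$$
\end{lemma}
\begin{proof}
The coset $C_j$ meets exactly $[H_jK_1:K_1]=\card(T)/e(H_j)$ cosets of $K_1$. Hence the right hand side is the average of the left hand side over $t\in T$.
\end{proof}

We call {\em height} of a real number $p\geq0$ the least integer $n\geq0$ such that $p\leq4\alpha(4/3)^n$. If $p>4\alpha$, then $p/2+\alpha<3p/4$. Thus every number between $0$ and $p/2+\alpha$ has smaller height than $p$. This justifies the following recursive definition.

\begin{definition}\label{price}
The {\em price} $f(H,p)$ of a subgroup $H$ of $K$ with penalty $p$ is equal to $p+\alpha$ if $p\leq4\alpha$. If $p>4\alpha$, it is given by
$$f(H,p)=\min\left\{p+\alpha,\ \max\left\{\alpha,\ \frac{2f^*(H,p)}{e(H)}\right\}\right\},$$
where $f^*(H,p)$ is the least of the three numbers
\begin{equation}\label{three}
f(\pi(H),p/2),\qquad f(\nu(H),p/2),\qquad f\bigl(\pi(H)K_h,\ f(\nu(H),p/2)\bigr).
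\end{equation}
\end{definition}

In all cases, $\alpha\leq f(H,p)\leq p+\alpha$.

The numbers (\ref{three}) correspond to three ways of dealing with a coset when one chooses first $g_0$ and then $g_1$. One may rely on $g_0$ alone, or on $g_1$ alone. One may also ask $g_0$ to avoid a coset of finite index and, in case of failure, leave the task to $g_1$. The penalty for such a failure is the price of that task.

\begin{proposition}\label{cost}
For every non-empty weighted system $(C_j,p_j)$, $j\in J$, there is $g\in K$ such that
$$\ell(g)+\sum_{j:\ g\in C_j}p_j\ \leq\ \sum_{j\in J}f(H_j,p_j)-\kappa .$$
\end{proposition}
\begin{proof}
We argue by induction on the largest height of the penalties. Write $f_j=f(H_j,p_j)$.

If $f_j=p_j+\alpha$ for all $j$, then $g=1$ satisfies the statement. This includes the case of height $0$. Otherwise, we may remove the indices with $f_j=p_j+\alpha$: each of them adds at most $p_j$ to the left hand side and more than $p_j$ to the right hand side, and the system remains non-empty. We thus assume that, for all $j$,
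$$p_j>4\alpha,\qquad f_j\geq \frac{2f_j^*}{e(H_j)},\qquad\mbox{where } f_j^*=f^*(H_j,p_j).$$
By Lemma \ref{average}, there is $t\in T$ such that the set $I=\{j\mid C_j\cap K_1t\neq\emptyset\}$ satisfies
\begin{equation}\label{half}
2\sum_{j\in I}f_j^*\leq\sum_{j\in J}f_j .
\end{equation}
If $I$ is empty, we take $g=t$. This element lies in no $C_j$, and $\ell(t)\leq\kappa=\alpha-\kappa\leq\sum_{j}f_j-\kappa$.

Suppose that $I$ is not empty. For $j\in I$, the set $D_j=C_jt^{-1}\cap K_1$ is a coset of $H_j\cap K_1$. Its projection on the first coordinate is a coset $\pi(H_j)y_j$, with $y_j\in K$. Partition $I$ into sets $I_0,I_1,I_2$ on which $f_j^*$ is equal to the first, the second and the third of the numbers (\ref{three}), respectively. Put $q_j=f(\nu(H_j),p_j/2)$.

We first choose $g_0$. Consider the weighted system formed by the pairs
$$(\pi(H_j)y_j,\ p_j/2),\quad j\in I_0,\qquad\qquad(\pi(H_j)K_hy_j,\ q_j),\quad j\in I_2 .$$
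Its penalties have smaller height than the corresponding $p_j$, and its prices are the numbers $f_j^*$. If it is non-empty, let $g_0\in K$ be given by the induction hypothesis and put $\kappa_0=\kappa$. If it is empty, put $g_0=1$ and $\kappa_0=0$. Setting
$$I_0'=\{j\in I_0\mid g_0\in\pi(H_j)y_j\},\qquad I_2'=\{j\in I_2\mid g_0\in\pi(H_j)K_hy_j\},$$
we have in both cases
\begin{equation}\label{first}
\ell(g_0)+\sum_{j\in I_0'}\frac{p_j}2+\sum_{j\in I_2'}q_j\leq\sum_{j\in I_0\cup I_2}f_j^*-\kappa_0 .
\end{equation}

Next we choose $g_1$. If $(g_0,z)$ and $(g_0,z')$ lie in $D_j$, then $z'z^{-1}\in\nu(H_j)$. Hence the set $\{z\in K\mid(g_0,z)\in D_j\}$, which may be empty, is contained in a coset $E_j\subseteq K$ of $\nu(H_j)$. Consider the weighted system
$$(E_j,\ p_j/2),\qquad j\in I_1\cup I_2',$$
and obtain $g_1$ and $\kappa_1$ from it as before. With $I_1'=\{j\in I_1\cup I_2'\mid g_1\in E_j\}$, we have
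\begin{equation}\label{second}
\ell(g_1)+\sum_{j\in I_1'}\frac{p_j}2\leq\sum_{j\in I_1}f_j^*+\sum_{j\in I_2'}q_j-\kappa_1 .
\end{equation}
As $I\neq\emptyset$, at least one of the two systems is non-empty, so that $\kappa_0+\kappa_1\geq\kappa$.

Let $g=(g_0,g_1)t$, and suppose that $g\in C_j$. Then $j\in I$ and $(g_0,g_1)\in D_j$, whence $g_0\in\pi(H_j)y_j$. If $j\in I_0$, this gives $j\in I_0'$. Otherwise $j\in I_1\cup I_2'$ and $g_1\in E_j$, that is, $j\in I_1'$. Now add (\ref{first}) and (\ref{second}). The terms $q_j$ cancel and we obtain
$$\ell(g_0)+\ell(g_1)+\frac12\sum_{j:\ g\in C_j}p_j\leq\sum_{j\in I}f_j^*-\kappa .$$
In view of (\ref{length}) and (\ref{half}),
$$\ell(g)+\sum_{j:\ g\in C_j}p_j\leq 2\sum_{j\in I}f_j^*-2\kappa+\kappa\leq\sum_{j\in J}f_j-\kappa,$$
as required.
\end{proof}

\section{The coset covering problem}\label{sec5}

We now show that the price of a subgroup of infinite index is bounded by an absolute constant, however large the penalty is. We shall repeatedly use the inequalities
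\begin{equation}\label{rule}
f(H,p)\leq5\alpha\quad\mbox{if }p\leq4\alpha,\qquad
f(H,p)\leq\max\left\{\alpha,\frac{2f^*(H,p)}{e(H)}\right\}\quad\mbox{if }p>4\alpha .
\end{equation}
The following two lemmas deal with the two alternatives in the second claim of Proposition \ref{structure}.

\begin{lemma}\label{finite}
If $K_n\subseteq H\subseteq K$ with $n\leq h$, then, for all $p\geq0$,
$$f(H,p)\leq\frac p{[K:H]}+5\alpha\,4^n .$$
\end{lemma}
\begin{proof}
For $n=0$ one has $H=K$ and $f(H,p)\leq p+\alpha$. Let $n\geq1$ and assume the claim for $n-1$. By (\ref{rule}), we may suppose that $p>4\alpha$. Both $\pi(H)$ and $\nu(H)$ contain $K_{n-1}$. In particular, $\pi(H)K_h=\pi(H)$. Applying the induction hypothesis twice to the third number in (\ref{three}), we get
$$f^*(H,p)\leq\frac{p}{2[K:\pi(H)][K:\nu(H)]}+2\cdot5\alpha\,4^{n-1}.$$
The statement follows from (\ref{rule}) and (\ref{index}).
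\end{proof}

\begin{lemma}\label{trivial}
If a subgroup $H$ of $K$ is trivial below a word of length $n$, then $f(H,p)\leq5\alpha\,2^n$ for all $p\geq0$.
\end{lemma}
\begin{proof}
If $n=0$, then $H=\pi(H)=\{1\}$, and $e(H)\geq2$ because $x\notin K_1$. For $p>4\alpha$, (\ref{rule}) gives $f(H,p)\leq f(H,p/2)$. Hence $f(H,p)\leq5\alpha$ for all $p$.

Let $n\geq1$, and let $H$ be trivial below $iv$, with $i\in X$ and $v\in X^{n-1}$. If $i=0$, then $\pi(H)$ is trivial below $v$. If $i=1$, the same holds for $\nu(H)$. By induction, $f^*(H,p)\leq5\alpha\,2^{n-1}$ for $p>4\alpha$, and (\ref{rule}) gives the claim.
\end{proof}

We put $\beta=5\alpha\,4^{h+1}$.

\begin{proposition}\label{bounded}
Let $H$ be a subgroup of infinite index of $K$ and let $p\geq0$. Then $f(H,p)\leq8\beta$. If $H$ is symmetric, then $f(H,p)\leq4\beta$.
\end{proposition}
\begin{proof}
The two claims are proved together, for all $H$, by induction on the height of $p$. For $p\leq4\alpha$ they follow from (\ref{rule}). Let $p>4\alpha$.

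Suppose first that $H$ is symmetric. By Proposition \ref{structure}, $\nu(H)$ has infinite index, so that $q=f(\nu(H),p/2)\leq8\beta$ by the induction hypothesis. If $[K:\pi(H)K_h]\geq8$, then Lemma \ref{finite} yields
$$f^*(H,p)\leq f(\pi(H)K_h,q)\leq\frac q8+\beta\leq2\beta .$$
Otherwise $\nu(H)$ is trivial below a word of length $h+1$, and Lemma \ref{trivial} yields $f^*(H,p)\leq q\leq\beta$. In both cases, $f(H,p)\leq4\beta$ by (\ref{rule}).

Now let $H$ be any subgroup of infinite index. By (\ref{index}), one of $\pi(H)$, $\nu(H)$ has infinite index. Call it $H'$, and note that $f^*(H,p)\leq f(H',p/2)$. If $e(H)\geq2$, we use the bound $f(H',p/2)\leq8\beta$. If $e(H)=1$, then $H'$ is symmetric by Proposition \ref{structure}, so that $f(H',p/2)\leq4\beta$. In both cases $2f^*(H,p)/e(H)\leq8\beta$, and the proof is completed by (\ref{rule}).
\end{proof}

The main theorem can now be proved, with $\lambda=16\beta$.

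\begin{theorem}\label{main}
For any $m\geq1$ cosets of infinite index of the Grigorchuk group $G$, there is an element $g$ which belongs to none of them and has length $|g|\leq\lambda m$. Moreover, for every integer $r\geq1$,
$$\frac r\lambda<\CC_G(r)\leq r+1 .$$
\end{theorem}
\begin{proof}
If none of the cosets meets $K$, take $g=1$. Otherwise, consider their non-empty intersections with $K$. These are at most $m$ cosets of subgroups of infinite index of $K$. Give each of them the penalty $8\beta m$. By Propositions \ref{cost} and \ref{bounded}, some $g\in K$ has cost at most $8\beta m-\kappa$. This is smaller than a single penalty. Hence $g$ lies in none of the cosets, and
$$|g|\leq2\ell(g)+1\leq16\beta m-2\kappa+1\leq\lambda m .$$
Consequently, $m$ cosets of infinite index can cover $B_r$ only if $\lambda m>r$.

The upper bound comes from the well-known shape of the Schreier graph of the infinite word $\xi=111\cdots$. The generators $b,c,d$ fix $\xi$. Any other infinite word has the form $1^n0\zeta$, and each of $b,c,d$ either fixes it or changes just the first letter of $\zeta$. Thus, apart from loops, $\xi$ has one neighbour and every other vertex has at most two. It follows that $\xi^g$ takes at most $r+1$ values for $g\in B_r$. So $B_r$ is covered by $r+1$ cosets of the stabilizer of $\xi$, which has infinite index by Lemma \ref{transitive}.
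\end{proof}

\section{Some applications}\label{sec6}

Neumann's lemma is often used in the form of a separation property for finite sets. Theorem \ref{main} gives the following version, in which the constant does not depend on the action.

\begin{corollary}
Let $G$ act on a set with no finite orbit, and let $Y,Z$ be non-empty finite subsets. There is $g\in G$ such that
$$Y^g\cap Z=\emptyset,\qquad |g|\leq\lambda\card(Y)\card(Z).$$
\end{corollary}
\begin{proof}
For $y\in Y$ and $z\in Z$, the set $\{g\mid y^g=z\}$ is either empty or a coset of infinite index.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a group abstractly commensurable with $G$, for instance an infinite, finitely generated subgroup of $G$. For any finite symmetric set of generators of $\Gamma$, there are $c_1,c_2>0$ such that $c_1r\leq\CC_\Gamma(r)\leq c_2r$ for all $r\geq1$.
\end{corollary}
\begin{proof}
The order of growth of the coset covering function depends neither on the generators nor on the passage to a subgroup of finite index \cite[Section 2]{GMT}. Infinite, finitely generated subgroups of $G$ are abstractly commensurable with $G$ by \cite{GW}.
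\end{proof}

If a probability measure on $B_r$ gives mass at most $\varepsilon$ to every coset of infinite index, then $\CC_G(r)\geq1/\varepsilon$. We finally show that Theorem \ref{main} cannot be obtained in this way. Let $\eta\approx0.811$ be the real root of $z^3+z^2+z-2$, and let $\gamma=\log2/\log(2/\eta)<0.77$.

\begin{proposition}\label{measure}
There is $c_0>0$ such that, for every $r\geq1$ and every probability measure $\mu$ on $B_r$, some coset of infinite index has measure at least $c_0r^{-\gamma}$.
\end{proposition}
\begin{proof}
For $g\in G$ and $v\in X^*$, define $g_v\in G$ by $(vw)^g=v^g\,w^{g_v}$. Bartholdi \cite{Bartholdi} constructed a word length $\|\cdot\|$, with positive weights on the four generators, such that
$$\|g_0\|+\|g_1\|\leq\eta\|g\|+A$$
for a constant $A$ and all $g\in G$. By induction, $\sum_{v\in X^n}\|g_v\|\leq\eta^n\|g\|+A2^n$.

Let $n\geq0$ be the least integer with $(2/\eta)^n\geq r$, so that $2^n\leq2r^\gamma$. For $g\in B_r$, the sum above is at most $A'2^n$, where $A'$ is a constant. Hence, for at least half of the words $v\in X^n$, the element $g_v$ lies in the finite set $F=\{s\in G\mid\|s\|\leq2A'\}$. By averaging, there is $v\in X^n$ such that $\mu(\{g\mid g_v\in F\})\geq1/2$. The elements of this set map the infinite word $v111\cdots$ to at most $2^n\card(F)$ distinct words. Therefore one coset of the stabilizer of this word has measure at least $1/(4\card(F)\,r^\gamma)$.
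\end{proof}

\begin{remark}
The proof of Theorem \ref{main} depends on the fact that the factor $2$ of Lemma \ref{lift} is exactly compensated by the factor $1/2$ gained in Lemma \ref{average}. It also needs the direct product $K\times K$ inside $K$. It does not apply to free groups, and the question whether some finitely generated group has a sublinear coset covering function \cite[Question 1.1]{GMT} is not settled here.
\end{remark}

\end{document}
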